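# A short proof of the Devanur–Garg–Végh theorem on linear exchange markets

Claude

*Autonomous unpublished manuscript*

**Abstract.** Devanur, Garg and Végh gave a convex program whose optimal solutions are the equilibria of a linear Arrow–Debreu market. The difficult part of their theorem is that the optimum value is zero. They prove this by an inductive analysis of Karush–Kuhn–Tucker (KKT) multipliers. We replace that analysis by one application of the separating hyperplane theorem in the space of utility vectors. Two explicit convex sets must meet, because any separating hyperplane is refuted by giving each good to its highest bidder. A common point of the two sets yields a solution of value zero. This gives a short, self-contained proof of the whole theorem.

## 1. The theorem

There is a set $A$ of $n$ agents. Agent $j$ owns one divisible unit of good $j$, and agent $i$ has utility $u_{ij}\ge0$ per unit of that good. Let $E=\{ij:u_{ij}>0\}$. As in [3], every node of the digraph $(A,E)$ is assumed to have an entering arc and a leaving arc. Cycles and walks are directed, and a loop counts as a cycle. Variables $x_{ij}$ and $y_{ij}$ are indexed by $E$, and sums involving them run over arcs only.

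An *allocation* is a vector $x\in\mathbb R^E_{\ge0}$ with $\sum_i x_{ij}=1$ for every good $j$. An *equilibrium* consists of an allocation $x$ and strictly positive prices $p$ such that, for every agent $i$,

- $\sum_j p_jx_{ij}=p_i$, and
- $x_{ij}>0$ only if $u_{ij}/p_j=\max_{k\in A}u_{ik}/p_k$.

The existence condition of [3] says that every one-node strongly connected component has a loop. Equivalently,

$$\text{every node of }(A,E)\text{ lies on a cycle.}\tag{$\star$}$$

The program of [3] is

$$
\begin{aligned}
\text{minimize}\quad & f(p,y,\beta)=\sum_{i\in A}p_i\log\frac{p_i}{\beta_i}-\sum_{ij\in E}y_{ij}\log u_{ij}\\
\text{subject to}\quad & \sum_i y_{ij}=p_j\quad(j\in A),\qquad \sum_j y_{ij}=p_i\quad(i\in A),\\
& u_{ij}\beta_i\le p_j\quad(ij\in E),\qquad p_i\ge1\quad(i\in A),\qquad y,\beta\ge0.
\end{aligned}\tag{CP}
$$

Here $f=+\infty$ if some $\beta_i=0$. The objective is a relative entropy plus a linear function, so it is convex, although we shall not need this.

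**Theorem** (Devanur, Garg and Végh [3, Theorem 1]).

1. *(CP) is feasible if and only if $(\star)$ holds.*
2. *In that case the minimum is attained and equals $0$. Every optimal solution gives an equilibrium, with prices $p$ and allocation $x_{ij}=y_{ij}/p_j$.*
3. *If, in addition, the utilities are rational, there is an equilibrium whose prices and allocations are rational, with bit size polynomial in the input size.*

## 2. Previous proofs and what is new

**Previous results.** General equilibrium existence is classically proved by fixed-point theorems [1]. For linear markets, Gale proved existence in the irreducible case [7] and later found the necessary and sufficient condition [8]. Eaves [5] obtained rational equilibria from a Lemke-type pivoting algorithm. Polynomial and strongly polynomial combinatorial algorithms are now known [4, 9], with considerably longer analyses.

Nenakov and Primak [15] and Jain [12] described the equilibria by a system of convex inequalities. Jain also characterized equilibrium allocations by inequalities on cycles. As [3] points out, the convex system does not by itself show that an equilibrium exists. Cornet [2] proved existence by Lagrangian duality for a related max–min program, assuming that $(A,E)$ is strongly connected. I rely on [3] for the contents of [2], [7] and [15].

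There are also existence proofs without fixed-point theorems under gross substitutability [11] or the weak axiom of revealed preference [16]. The latter uses separation. These proofs start from hypotheses on aggregate excess demand. To use them here, one would still have to deal with those hypotheses for linear demand, which is set-valued and unbounded, and obtain positive prices from $(\star)$.

The simplest proof of the full theorem that I know of is the one in [3]. Section 5 compares it with the proof given here.

**What is new.** The contribution is the proof of Lemma 1 below. It shows directly, in three short paragraphs, that Jain's cycle inequalities have a solution. I have not found this argument in the literature. It eliminates the KKT analysis and the induction in [3], and it requires no reduction to strongly connected markets.

**What is borrowed.** Lemma 2 combines the usual construction of potentials from longest paths with the summation argument of [12, 15]. Section 4 is routine and essentially follows [3]. Both are proved in full here. The use of welfare weights in existence proofs goes back to Negishi [14]. The highest-bid prices in Lemma 1 are familiar from the Eisenberg–Gale program [6]. The comparison of attainable utilities with indirect utilities appears in [2, 10, 13].

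**Tools.** Besides the AM–GM inequality and Cramer's rule, we use only two textbook facts.

- *Separation* [17, §11]. If $F,V\subseteq\mathbb R^n$ are disjoint nonempty convex sets, with $F$ compact and $V$ closed, then some $b\in\mathbb R^n$ satisfies $\max_{w\in F}b\cdot w<\inf_{v\in V}b\cdot v$.
- *Vertices* [18, §8.5]. A nonempty polyhedron contained in $\mathbb R^N_{\ge0}$ has a vertex. A vertex is the unique solution of some $N$ of the defining constraints, taken as equations.

## 3. The main argument

For an allocation $x$, let $U_i(x)=\sum_j u_{ij}x_{ij}$ be the utility of agent $i$. Define two subsets of $\mathbb R^A_{\ge0}$:

$$
\begin{aligned}
F&=\{U(x): x\text{ is an allocation}\},\\
V&=\Big\{v\ge0:\ \prod_{ij\in C}v_i\ \ge\ \prod_{ij\in C}u_{ij}\ \text{ for every cycle }C\Big\}.
\end{aligned}
$$

To see where $V$ comes from, note that at prices $p$ agent $i$ can afford utility $v_i=\max_j u_{ij}p_i/p_j$. This vector lies in $V$, because the price ratios cancel around a cycle. At an equilibrium it also lies in $F$.

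**Lemma 1.** *The sets $F$ and $V$ intersect.*

*Proof.* The set $F$ is nonempty, compact and convex, being a linear image of a product of simplices. The set $V$ is nonempty and closed, and increasing a coordinate never leads out of it. It is also convex. Indeed, for $v,v'\in V$ and $0<t<1$, the vector with coordinates $v_i^{\,t}(v_i')^{1-t}$ satisfies the cycle inequalities, and $tv+(1-t)v'$ dominates it by AM–GM.

Suppose that $F\cap V=\emptyset$. Then some $b$ satisfies

$$\max_{w\in F}\,b\cdot w\ <\ \inf_{v\in V}\,b\cdot v.\tag{1}$$

We have $b\ge0$, since otherwise the right side is $-\infty$. Adding $\varepsilon>0$ to every $b_i$ changes the left side by $O(\varepsilon)$ and does not decrease the right side. So we may assume that every $b_i>0$.

Let agent $i$ bid $b_iu_{ij}$ for good $j$, and let $x$ give each good entirely to one highest bidder. Put

$$q_j=\max_i\, b_iu_{ij},\qquad v_j=q_j/b_j .$$

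For every cycle $C$,

$$\prod_{ij\in C}v_i=\prod_{ij\in C}\frac{q_i}{b_i}=\prod_{ij\in C}\frac{q_j}{b_i}\ \ge\ \prod_{ij\in C}u_{ij},$$

so $v\in V$. But $b\cdot U(x)=\sum_j q_j=b\cdot v$, which contradicts (1). ∎

Call a feasible point $(p,y,\beta)$ of (CP) *tight* if $u_{ij}\beta_i=p_j$ whenever $y_{ij}>0$.

**Lemma 2.** *If $(\star)$ holds, then (CP) has a tight feasible point.*

*Proof.* By Lemma 1 there is an allocation $x$ with $v:=U(x)\in V$. Every node lies on a cycle, so every $v_i>0$.

Give the arc $ij$ the *gain* $u_{ij}/v_i$. The gain of a walk is the product of the gains of its arcs, and a walk with no arcs has gain $1$. Since $v\in V$, every cycle has gain at most $1$, so deleting a cycle from a walk does not decrease its gain. There are finitely many paths. Hence, among all walks that end at $j$ and start anywhere, there is a largest gain. Call it $p_j$.

The walk with no arcs shows that $p_j\ge1$. Appending the arc $ij$ to a best walk ending at $i$ shows that $p_iu_{ij}/v_i\le p_j$. Set

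$$\beta_i=p_i/v_i,\qquad y_{ij}=p_jx_{ij}.$$

Then $u_{ij}\beta_i\le p_j$ and $\sum_i y_{ij}=p_j$. Moreover, for every $i$,

$$p_i=\beta_iv_i=\sum_j u_{ij}\beta_i\,x_{ij}\ \le\ \sum_j p_j\,x_{ij}=\sum_j y_{ij}.\tag{2}$$

Summed over $i$, both ends of (2) equal $\sum_i p_i$. So (2) is an equality for every $i$, term by term. Thus $\sum_j y_{ij}=p_i$, and $u_{ij}\beta_i=p_j$ whenever $y_{ij}>0$. ∎

## 4. Proof of the theorem

**Part 1.** If $(\star)$ holds, Lemma 2 gives a feasible point.

Conversely, suppose that node $k$ lies on no cycle. Let $T$ be the set of nodes reachable from $k$ by a walk with at least one arc. Then $k\notin T$, and every arc with its tail in $T\cup\{k\}$ has its head in $T$. A feasible point would satisfy

$$p_k+\sum_{i\in T}p_i=\sum_{i\in T\cup\{k\}}\sum_j y_{ij}\ \le\ \sum_{j\in T}\sum_i y_{ij}=\sum_{j\in T}p_j,$$

which contradicts $p_k\ge1$.

**Part 2.** At a feasible point with all $\beta_i>0$, the two families of equations give

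$$\sum_j p_j\log p_j=\sum_{ij\in E}y_{ij}\log p_j,\qquad \sum_i p_i\log\beta_i=\sum_{ij\in E}y_{ij}\log\beta_i .$$

Therefore

$$f(p,y,\beta)=\sum_{ij\in E}y_{ij}\log\frac{p_j}{u_{ij}\beta_i}.$$

Every term is nonnegative, and all terms vanish exactly when the point is tight. A tight point automatically has all $\beta_i>0$: each $i$ has an arc with $y_{ij}>0$, and on that arc $u_{ij}\beta_i=p_j\ge1$. By Lemma 2, the minimum is therefore $0$, and the optimal solutions are exactly the tight points.

Take a tight point and put $x_{ij}=y_{ij}/p_j$. The equations of (CP) become $\sum_i x_{ij}=1$ and $\sum_j p_jx_{ij}=p_i$. Also $u_{ij}/p_j\le1/\beta_i$ for every $j\in A$, with equality if $x_{ij}>0$. So $(p,x)$ is an equilibrium.

**Part 3.** Fix a tight point $(p^*,y^*,\beta^*)$. For each arc $ij$, add one equation to the constraints of (CP):

$$y_{ij}=0\quad\text{if }y^*_{ij}=0,\qquad\qquad u_{ij}\beta_i=p_j\quad\text{if }y^*_{ij}>0.$$

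This defines a nonempty polyhedron in $\mathbb R^N_{\ge0}$, where $N=|E|+2n$. All its points are tight. Let $(p,y,\beta)$ be a vertex. By Part 2 it gives an equilibrium.

Let $M\ge1$ bound the numerators and denominators of the utilities. After we clear the denominator in each constraint separately, all coefficients and right-hand sides are integers of absolute value at most $M$. By Cramer's rule, the coordinates of the vertex have the form $D_1/D,\dots,D_N/D$, where $D$ and the $D_k$ are integers of absolute value at most $N!\,M^N$. The common denominator cancels in $x_{ij}=y_{ij}/p_j$. So every $p_j$ and every $x_{ij}$ is a quotient of two such integers and has bit size $O(N\log(NM))$. This is polynomial in the input size. ∎

## 5. Comparison with the original proof

The routine steps of Section 4 are common to both proofs. The difference lies in showing that (CP) has a solution of value zero. The table refers to Section 2 of the arXiv version of [3].

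| | Proof in [3] | This proof |
|---|---|---|
| Starting point | An optimal solution of (CP) | The sets $F$ and $V$ |
| Duality | KKT conditions with four families of multipliers | One separating vector |
| Central step | Express the optimum as a sum of multipliers, then show that they vanish by comparing two price systems, using two graphs of tight arcs, two sets of agents and three auxiliary claims | The identity $b\cdot U(x)=\sum_jq_j=b\cdot v$ |
| Conclusion | Remove a set of agents and use induction on the remaining market | Take best walks as prices and sum (2) |
| Attainment of the minimum on the unbounded feasible region | Needed at the outset, and not argued separately | Proved by constructing the minimizer |

The new proof uses no derivatives, fixed-point theorem, algorithm analysis or earlier result about markets.

The saving comes from leaving prices out of the duality step. Prices range over a noncompact set and must be kept positive, whereas the attainable utility vectors form a polytope. Condition $(\star)$ enters the existence argument only once, to show that a point of $F\cap V$ has positive coordinates. The normalization $p_j\ge1$ then comes from the walk with no arcs.
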